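\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{A short proof of the real stratified L\^e-Greuel formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be subanalytic functions on the germ of a closed subanalytic set. Dutertre expressed the sum of the indices of the critical points of $g$ and $-g$ on the real Milnor fibre of $f$ in terms of three Euler characteristics. We give a short proof of his formula under the same hypotheses. We replace $g$ with the argument of a complex-valued function, which has the same interior critical points and for which the boundary contributes none. No generic choice is needed, and the sums for $g$ and for $-g$ are obtained separately.
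\end{abstract}

\maketitle

\section{Introduction}
Suppose that $(f_1,\ldots,f_{k-1})$ and $(f_1,\ldots,f_k)$ define complex complete intersections with isolated singularities. By the formula of L\^e \cite{Le} and Greuel \cite{Greuel}, their Milnor numbers add up to the number of critical points of $f_k$, with multiplicities, on the Milnor fibre of the first one. For extensions to stratified complex spaces, see \cite{DutertreGrulha,LNS}.

Over the reals, critical points have to be counted with indices. Aoki, Fukuda and Nishimura \cite{AFN} and Szafraniec \cite{Szafraniec} obtained degree formulas of this kind for curves, and Fukui \cite{Fukui} for one-parameter families of functions. Dutertre \cite{Dutertre15} proved a version valid on any closed subanalytic germ. The purpose of this note is to simplify its proof.

The setting of \cite{Dutertre15} is the following. Let $X$ be a closed subanalytic subset of an open set $U\subset\mathbb{R}^n$, with $0\in X$, and let $f,g:U\to\mathbb{R}$ be $C^2$ subanalytic functions vanishing at $0$. Write $X^f=X\cap f^{-1}(0)$ and $X^g=X\cap g^{-1}(0)$. Fix a subanalytic Thom stratification $\mathcal{V}$ of $X$ adapted to $X^f$. Thus $X^f$ is a union of strata, the other strata form a Whitney stratification of $X\setminus X^f$, and Thom's condition holds: if points $x_m$ of a stratum $W\not\subset X^f$ tend to a point $x$ of a stratum $V\subset X^f$, and if $T_{x_m}W\cap\ker df(x_m)$ tends to $T$, then $T_xV\subset T$. Two conditions are imposed near the origin.
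\begin{itemize}
\item Condition (A): for each stratum $V$, the function $g_{\vert V}$ has no critical point outside $\{0\}$.
\item Condition (B): the set $\Gamma_{f,g}$ of points of $X\setminus X^f$ at which $df$ and $dg$ are linearly dependent on the tangent space to the stratum has dimension at most $1$.
\end{itemize}

Let $B_\epsilon$, $\mathring{B}_\epsilon$ and $S_\epsilon$ be the Euclidean closed ball, open ball and sphere of radius $\epsilon$ about $0$. For $0<|\delta|\ll\epsilon\ll1$, the real Milnor fibre and its boundary are
$$M_f^{\delta,\epsilon}=X\cap f^{-1}(\delta)\cap B_\epsilon,\qquad \partial M_f^{\delta,\epsilon}=X\cap f^{-1}(\delta)\cap S_\epsilon.$$
The index of a function $h$ at an isolated stratified critical point $p$ of a set $Y$ is
$$\ind(h,Y,p)=1-\chi\big(Y\cap\{h=h(p)-\eta\}\cap B_\rho(p)\big),\qquad 0<\eta\ll\rho\ll1.$$
Denote by $p_1,\ldots,p_r$ the critical points of $g$ on $X\cap f^{-1}(\delta)\cap\mathring{B}_\epsilon$, and put
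$$I(\delta,\epsilon,\pm g)=\sum_{j=1}^r\ind\big(\pm g,X\cap f^{-1}(\delta),p_j\big).$$
Dutertre's formula \cite[Theorem 3.10]{Dutertre15}, which is Theorem \ref{Main} below, reads
$$I(\delta,\epsilon,g)+I(\delta,\epsilon,-g)=2\chi(M_f^{\delta,\epsilon})-\chi(\partial M_f^{\delta,\epsilon})-\chi(X^g\cap\partial M_f^{\delta,\epsilon}).$$
We derive it from the one-sided equality (Theorem \ref{OneSided})
$$I(\delta,\epsilon,g)=\chi(M_f^{\delta,\epsilon})-\chi\big(\partial M_f^{\delta,\epsilon}\cap\{g\le0\}\big).$$
This equality is implicit in the proof given in \cite{Dutertre15}. Its analogue for a single critical point is \cite[Lemma 3.1]{Dutertre20}, proved by the same method.

That method applies Morse theory to $g$ itself, and most of the work concerns the critical points on the boundary. They are made finite in number by choosing a generic quadratic distance function and studying several polar sets. Their indices are then computed with \cite[Lemma 2.1]{Dutertre12}, which rests on an approximation by manifolds with corners. Finally the result is carried back to the Euclidean ball.

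All three steps can be avoided. Take a radial function $\phi$ which equals $1$ on $B_{\epsilon/2}$ and decreases to $0$ on $S_\epsilon$, and consider $h=\arg(\phi+ig)$. Near the points $p_j$ it is $\arctan g$, and a sign argument shows that it has no other critical point on the Milnor fibre. The parts $\{g<0\}$ and $\{g>0\}$ of the boundary are now the first and the last level of $h$. The critical points of $g$ on the boundary, isolated or not, therefore never have to be counted.

The ingredients have classical sources. The sign argument goes back to Milnor \cite[\S3]{Milnor}, and our Lemmas \ref{Strata} and \ref{Shell} are a form of \cite[Lemmas 2.3 and 3.7]{Dutertre15} that requires no genericity. Turning the levels around an axis is the idea of Lefschetz pencils and of Milnor's fibration. Durfee \cite{Durfee} used a similar quotient of two functions to compare neighborhoods. Lemma \ref{Count} is the usual Morse count, and we reprove it along the lines of \cite[Theorem 3.1]{Dutertre12}. What we add is the choice of $h$, which reduces the theorem to this count.

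Section 2 contains the three lemmas, and Section 3 the proof of the formula.

\section{Lemmas on critical points}
We use the basic properties of bounded subanalytic sets and functions (see \cite{DriesMiller,Shiota}): curve selection, monotonicity, finiteness of the set of critical values of a real function, and local conic structure. We also use the following standard facts. Critical points and regular values are always meant in the stratified sense.
\begin{itemize}
\item Transverse intersections of Whitney stratifications are Whitney stratifications \cite[Part I, Chapter 1]{GM}. By Whitney's condition (a), the critical set of a $C^1$ map is closed, so the regular values of a proper map form an open set.
\item \emph{Thom's first isotopy lemma} (\cite[Part I, \S1.5]{GM}, \cite[Theorem II.6.1]{Shiota}). Let $Y\subset\mathbb{R}^n$ be a locally closed set with a subanalytic Whitney stratification. A proper $C^2$ subanalytic map without critical points from $Y$ to an open interval or an open disc is a trivial fibration, with a trivialization that preserves the strata.
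\item On bounded locally closed subanalytic sets, the Euler characteristic with compact supports $\chi_c$ is a topological invariant, equal to $\chi$ on compact sets. It is multiplicative, and $\chi_c(Y)=\chi_c(C)+\chi_c(Y\setminus C)$ for $C$ closed in $Y$. Its value is $-1$ on an open interval and $0$ on a half-open interval.
\end{itemize}

Let $\omega(x)=|x|$. All the transversality that we need is contained in one condition.

\begin{definition}
Let $x\in U\setminus\{0\}$ and let $T\subset\mathbb{R}^n$ be a linear subspace. The pair $(x,T)$ is \emph{bad} if there is $(a,b)\in\mathbb{R}^2\setminus\{(0,0)\}$ such that
\begin{equation}\label{bad}
a\,dg(x)+b\,d\omega(x)=0\ \text{ on } T\qquad\text{and}\qquad ab\,g(x)\ge0.
\end{equation}
Otherwise it is \emph{good}.
\end{definition}

\begin{lemma}\label{Strata}
Let $V$ be a stratum of $X^f$. Then $(x,T_xV)$ is good for every $x\in V\setminus\{0\}$ close enough to $0$.
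\end{lemma}
\begin{proof}
Otherwise curve selection gives an analytic arc $\gamma$ with $\gamma(0)=0$ such that, for $t>0$, the point $\gamma(t)$ lies in $V\setminus\{0\}$ and $(\gamma(t),T_{\gamma(t)}V)$ is bad. The subanalytic functions $u=g\circ\gamma$ and $v=\omega\circ\gamma$ vanish at $0$, and their derivatives have constant sign for small $t>0$. Hence, for such $t$, we have $v'(t)>0$, and $u(t)$ has the same sign as $u'(t)$ (both may be zero).

Let $(a,b)$ satisfy \eqref{bad} at $\gamma(t)$. Condition (A) forces $b\ne0$. Evaluating on $\gamma'(t)$ and multiplying by $b$, we get $ab\,u'(t)=-b^2v'(t)<0$. So $ab\,u(t)<0$, which contradicts \eqref{bad}.
\end{proof}

For a point $x$ of a stratum $W\not\subset X^f$, put $T_x=T_xW\cap\ker df(x)$.

\begin{lemma}\label{Shell}
For $0<|\delta|\ll\epsilon\ll1$, the pair $(x,T_x)$ is good at every point $x\in X\cap f^{-1}(\delta)$ with $\epsilon/2\le|x|\le\epsilon$.
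\end{lemma}
\begin{proof}
Take $\epsilon$ so small that Lemma \ref{Strata} holds in $B_\epsilon$ for all the strata of $X^f$. If the statement fails for arbitrarily small $\delta\neq0$, there are bad pairs $(x_m,T_{x_m})$ with $\epsilon/2\le|x_m|\le\epsilon$ and $f(x_m)\to0$. Choose the corresponding $(a_m,b_m)$ on the unit circle. Along a subsequence, the $x_m$ lie in one stratum and $(x_m,T_{x_m},a_m,b_m)$ has a limit $(x,T,a,b)$, which still satisfies \eqref{bad}. The point $x\in B_\epsilon\setminus\{0\}$ lies in a stratum $V\subset X^f$, and $T_xV\subset T$ by Thom's condition. So $(x,T_xV)$ is bad, a contradiction.
\end{proof}

\begin{lemma}\label{Count}
Let $Y\subset\mathbb{R}^n$ be a bounded locally closed subanalytic set with a subanalytic Whitney stratification. Let $h$ be a $C^2$ subanalytic function, defined near $Y$, which maps $Y$ properly to an open interval $J$. Let $\alpha<\beta$ be regular values in $J$, and suppose that $Y\cap\{\alpha\le h\le\beta\}$ contains only finitely many critical points $q_1,\ldots,q_s$. Then
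$$\chi_c\big(Y\cap\{\alpha<h\le\beta\}\big)=\sum_{j=1}^s\ind(h,Y,q_j).$$
\end{lemma}
\begin{proof}
Write $Y_t=Y\cap\{h=t\}$, and cut $]\alpha,\beta]$ at the critical values into intervals $]c',c]$. By the isotopy lemma, $h$ is trivial over $]c',c[$. Hence, for small $\eta>0$,
$$\chi_c\big(Y\cap\{c'<h\le c\}\big)=\chi(Y_c)-\chi(Y_{c-\eta}).$$
Around the critical points $q_j\in Y_c$, take disjoint closed balls $D_j$, and let $D$ be their union. We choose $D_j$ so small that it computes the index at $q_j$, that $Y_c\cap D_j$ is a compact cone, and that $\partial D_j$ is transverse to the strata of $Y_c$.

Over a small open interval containing $c$, the set $Y\setminus\mathring{D}$ is then Whitney stratified, with $Y\cap\partial D$ a union of strata, and $h$ is proper and has no critical point on it. By the isotopy lemma, $Y_c\setminus D$ is homeomorphic to $Y_{c-\eta}\setminus D$ for small $\eta$. Therefore
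$$\chi(Y_c)-\chi(Y_{c-\eta})=\sum_{q_j\in Y_c}\big(1-\chi(Y_{c-\eta}\cap D_j)\big)=\sum_{q_j\in Y_c}\ind(h,Y,q_j).$$
Summing over the intervals gives the result.
\end{proof}

\section{The L\^e-Greuel type formula}
Let $\epsilon$ and $\delta$ be as in Lemma \ref{Shell}. We take $\epsilon$ so small that $B_{2\epsilon}\subset U$, and that Condition (B) and the inequality $|g|\le1$ hold on this ball. On $X\cap\mathring{B}_{2\epsilon}$, the function $f$ has finitely many critical values, and by Condition (B) only finitely many of its fibres meet $\Gamma_{f,g}$ in an infinite set. So, for $\delta\ne0$ small enough,
$$Z=X\cap f^{-1}(\delta)\cap\mathring{B}_{2\epsilon}$$
inherits a Whitney stratification with tangent spaces $T_x$, and $g_{\vert Z}$ has finitely many critical points $p_1,\ldots,p_r$ in $B_\epsilon$. By Lemma \ref{Shell} with $(a,b)=(1,0)$, they all lie in $\mathring{B}_{\epsilon/2}$.

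\begin{theorem}\label{OneSided}
Under Conditions {\rm (A)} and {\rm (B)}, for $0<|\delta|\ll\epsilon\ll1$,
$$I(\delta,\epsilon,g)=\chi(M_f^{\delta,\epsilon})-\chi\big(\partial M_f^{\delta,\epsilon}\cap\{g\le0\}\big).$$
\end{theorem}
\begin{proof}
Consider the $C^2$ semi-algebraic function
$$\phi(x)=1-\big(\max\{0,\,2|x|/\epsilon-1\}\big)^3.$$
On $B_{\epsilon/2}$ we have $\phi=1$ and $d\phi=0$. Elsewhere $d\phi=-\lambda\,d\omega$ for a positive function $\lambda$. Moreover $\{\phi\ge0\}=B_\epsilon$, $\{\phi=0\}=S_\epsilon$, and $Z\cap\{\phi\ge-1\}$ is compact. Put
$$w=\phi+ig:Z\to\mathbb{C},\qquad H=\{z\ne0\ \vert\ -\pi/2<\arg z\le\pi/2\}.$$
The set $w^{-1}(H)$ is the complement of $\partial M_f^{\delta,\epsilon}\cap\{g\le0\}$ in $M_f^{\delta,\epsilon}$. So we have to prove that $\chi_c(w^{-1}(H))=I(\delta,\epsilon,g)$.

\smallskip
\emph{The part near $w^{-1}(0)$.} A point $x\in w^{-1}(0)$ lies on $S_\epsilon$ and satisfies $g(x)=0$, so the inequality in \eqref{bad} holds for every $(a,b)$. By Lemma \ref{Shell}, $dg$ and $d\omega$ are independent on $T_x$. Thus $0$ is a regular value of $w$. Since $w$ is proper over the open unit disc, there is $\kappa\in\,]0,1/2[$ such that the disc $\{|z|<2\kappa\}$ consists of regular values. By the isotopy lemma, $w^{-1}(H)\cap\{|w|<\kappa\}$ is homeomorphic to
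$$w^{-1}(0)\,\times\,]0,\kappa[\,\times\,]-\pi/2,\pi/2].$$
The last factor is a half-open interval, so
\begin{equation}\label{near}
\chi_c\big(w^{-1}(H)\cap\{|w|<\kappa\}\big)=0.
\end{equation}

\smallskip
\emph{The remaining part.} Let $J=\,]-3\pi/4,3\pi/4[$ and
$$Y=\{x\in Z\ \vert\ |w(x)|\ge\kappa,\ \arg w(x)\in J\},\qquad h=\arg w:Y\to J.$$
On $Y$ we have $\phi\ge-|g|\ge-1$, so $h$ is proper. As the circle $\{|z|=\kappa\}$ consists of regular values of $w$, cutting the strata of $Z$ with $\{|w|>\kappa\}$ and $\{|w|=\kappa\}$ gives a Whitney stratification of $Y$. The map $w$ sends the strata of the second kind submersively to this circle, so $h$ has no critical point on them.

Now let $x\in Y$ satisfy $|w(x)|>\kappa$ and $|h(x)|\le\pi/2$. Then $x\in B_\epsilon$, and $x$ is critical for $h$ exactly when the form
$$|w|^2\,dh=\phi\,dg-g\,d\phi$$
vanishes on $T_x$. There are two cases.
\begin{itemize}
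\item If $|x|>\epsilon/2$, this form is $a\,dg+b\,d\omega$ with $(a,b)=(\phi,\lambda g)$. Here $(a,b)\ne(0,0)$ because $w(x)\ne0$, and $ab\,g=\lambda\phi g^2\ge0$. By Lemma \ref{Shell}, $x$ is not critical.
\item If $|x|\le\epsilon/2$, this form is $dg$. So $x$ is critical exactly when it is one of the $p_j$.
\end{itemize}
On $Z\cap\mathring{B}_{\epsilon/2}$ we have $w=1+ig$. Hence $Y$ coincides with $Z$ in this ball, and $h=\arctan g$ there. It follows that every $p_j$ lies in $Y$, that $|h(p_j)|<\pi/2$, and that $\ind(h,Y,p_j)=\ind(g,Z,p_j)$. Lemma \ref{Count}, with $\alpha=-\pi/2$ and $\beta=\pi/2$, gives
\begin{equation}\label{far}
\chi_c\big(w^{-1}(H)\cap\{|w|\ge\kappa\}\big)=I(\delta,\epsilon,g).
\end{equation}
Adding \eqref{near} and \eqref{far} completes the proof.
\end{proof}

\begin{theorem}[Dutertre]\label{Main}
Under Conditions {\rm (A)} and {\rm (B)}, for $0<|\delta|\ll\epsilon\ll1$,
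\begin{multline*}
I(\delta,\epsilon,g)+I(\delta,\epsilon,-g)=2\chi(M_f^{\delta,\epsilon})\\
-\chi\big(X\cap f^{-1}(\delta)\cap S_\epsilon\big)-\chi\big(X^g\cap f^{-1}(\delta)\cap S_\epsilon\big).
\end{multline*}
\end{theorem}
\begin{proof}
The function $-g$ also satisfies (A) and (B). Add the equalities of Theorem \ref{OneSided} for $g$ and $-g$, and use, with $L=\partial M_f^{\delta,\epsilon}$, the identity
\[\chi(L\cap\{g\le0\})+\chi(L\cap\{g\ge0\})=\chi(L)+\chi(L\cap\{g=0\}).\qedhere\]
\end{proof}

We also recover \cite[Corollary 3.11]{Dutertre15}. Suppose that $f$ has an isolated critical point at $0$ for a Whitney stratification $\mathcal{W}$ of $X$, and that $\mathcal{V}$ consists of $\{0\}$ and of the sets $W\setminus X^f$ and $(W\cap X^f)\setminus\{0\}$, for $W\in\mathcal{W}$. Write ${\rm Lk}$ for the link at the origin.

\begin{corollary}
In this situation, under Conditions {\rm (A)} and {\rm (B)},
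$$I(\delta,\epsilon,g)+I(\delta,\epsilon,-g)=2\chi(M_f^{\delta,\epsilon})-\chi\big({\rm Lk}(X^f)\big)-\chi\big({\rm Lk}(X^f\cap X^g)\big).$$
\end{corollary}
\begin{proof}
Let $x\in X^f\cap S_\epsilon$ lie in $W\in\mathcal{W}$. Since $df\neq0$ on $T_xW$, Lemma \ref{Strata} shows that $df$ and $d\omega$ are independent on $T_xW$, and that $df$, $d\omega$ and $dg$ are independent there if $g(x)=0$. Hence the compact sets $X\cap S_\epsilon$ and $X^g\cap S_\epsilon$ are Whitney stratified near $\{f=0\}$, and $0$ is a regular value of $f$ on both. By the isotopy lemma, we may replace $\delta$ with $0$ in the last two terms of Theorem \ref{Main}.
\end{proof}

\end{document}
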